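\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}\newcommand{\M}{\mathcal M}\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}\newcommand{\E}{\mathcal E}\newcommand{\Rk}{\mathcal R}
\newcommand{\JS}{\mathcal Z}\newcommand{\W}{\mathcal W}\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\newcommand{\cstar}{\ensuremath{\mathrm C^*}}
\newcommand{\co}{\mathrm{co}}\newcommand{\ue}{\approx_{\mathrm u}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Flow}{Flow}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\wil}{wil}\DeclareMathOperator{\acel}{acel}
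\DeclareMathOperator{\racel}{racel}\DeclareMathOperator{\Ann}{Ann}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{defie}{Definition}
\newtheorem*{notae}{Notation}

\title{Rokhlin flows on arbitrary separable \cstar-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Szab\'o classified Rokhlin flows by their restricted coactions on separable \cstar-algebras that obey two exponential length bounds.
We remove the first bound and replace the second by a condition that is necessary and sufficient.
The classification holds on $B\otimes\W\otimes\K$ for every separable $B$, and on $C(X)\otimes D$ for every strongly self-absorbing $D$.
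We also show that it is false without hypotheses.
There are continuum many Rokhlin flows with approximately unitarily equivalent restricted coactions, no two of them cocycle conjugate, on a unital nuclear $\JS$-stable \cstar-algebra.
The same happens on simple exact $\JS$-stable \cstar-algebras, both monotracial and purely infinite.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Flows are among the oldest objects of noncommutative dynamics, and on \cstar-algebras they are among the hardest to classify.
Much of the progress goes through the Rokhlin property, introduced by Kishimoto \cite{Ki96}.
For a flow on a unital \cstar-algebra, it asks that every real number be an approximate eigenvalue with approximately central unitary eigenvectors.

On von Neumann algebras, such flows were classified by Masuda--Tomatsu \cite{MT}: two of them are strongly cocycle conjugate exactly when they differ by approximately inner automorphisms.
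Nothing is assumed about the algebra except that its predual is separable.
See \cite{Sh,HM} for later developments.
The classification of Rokhlin actions of compact groups on separable \cstar-algebras needs no assumption on the algebra either \cite{BSV}.

For flows on a \cstar-algebra $A$, Szab\'o \cite{Sz} identified the relevant invariant as the \emph{restricted coaction}
\[
\alpha_\co\colon A\to C([0,1],A),\qquad \alpha_\co(a)(t)=\alpha_t(a),
\]
taken up to approximate unitary equivalence $\ue$.
Flows that are cocycle conjugate via an approximately inner automorphism always have equivalent restricted coactions.
We give the converse a name.

\begin{defie}
A separable \cstar-algebra has the \emph{Masuda--Tomatsu property} if any two Rokhlin flows $\alpha,\beta$ on it with $\alpha_\co\ue\beta_\co$ are cocycle conjugate via an approximately inner automorphism.
\end{defie}

Szab\'o's main theorem \cite[Theorem 3.6]{Sz} gives this property when two quantities are finite: the weak inner length $\wil(A)$ and the weak approximately central exponential length $\acel_w(A)$.
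His applications include the uniqueness of Rokhlin flows on Kirchberg algebras, which had been conjectured by Kishimoto.
Gabe--Szab\'o \cite{GS} have since treated far more general groups acting on Kirchberg algebras.
Here we keep the group $\R$ and ask whether the two hypotheses are needed.

The hypothesis on $\wil(A)$ is used in \cite[Corollary 2.7]{Sz} to approximate one flow by cocycle perturbations of the other, a problem that goes back to \cite[Section 4]{Ki02}.
It turns out to be superfluous.

\begin{theoremi}\label{thm:A}
Let $A$ be a separable \cstar-algebra, $\alpha$ a Rokhlin flow on $A$, and $\beta$ any flow on $A$.
Then $\beta$ is a limit of cocycle perturbations of $\alpha$ if and only if $\alpha_\co\ue\beta_\co$.
\end{theoremi}

The hypothesis on $\acel_w(A)$ is used to write approximately central cocycles as approximate coboundaries.
Less is needed: it is enough to do this \emph{modulo cocycles that are as central as one likes}.
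This leads to a property of flows that we call \emph{micro-transitivity} (Definition \ref{def:micro}).
It also leads to a relative length $\racel(A)\leq\acel_w(A)$ (Definition \ref{def:racel}), which does not refer to flows.
Our classification theorem is the following.

\begin{theoremi}\label{thm:B}
Let $A$ be a separable \cstar-algebra, and consider these statements:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\racel(A)<\infty$;
\item every Rokhlin flow on $A$ is micro-transitive;
\item $A$ has the Masuda--Tomatsu property.
\end{enumerate}
Then \textup{(i)}$\Rightarrow$\textup{(ii)}$\Leftrightarrow$\textup{(iii)}.
In particular, $\acel_w(A)<\infty$ alone implies \textup{(iii)}.
\end{theoremi}

The proof runs the Evans--Kishimoto intertwining \cite{EK} inside a Polish groupoid of cocycle conjugacies.
In that setting the necessity of (ii) is an instance of Effros' theorem \cite{Ef}.
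Under his two hypotheses, Szab\'o also shows that the cocycle can be taken to be an approximate coboundary.
We do not claim this refinement under our weaker ones.

In the fourth section we verify (i) for two classes.
Let $\W$ denote the Razak--Jacelon algebra and $\K$ the compact operators.

\begin{theoremi}\label{thm:C}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $X$ be a compact metrizable space and $D$ a strongly self-absorbing \cstar-algebra.
Two Rokhlin flows on $C(X)\otimes D$ are cocycle conjugate if and only if the induced flows on $X$ are conjugate, and every conjugacy on $X$ lifts to a cocycle conjugacy.
\item For every separable \cstar-algebra $B$, the algebra $B\otimes\W\otimes\K$ has the Masuda--Tomatsu property.
\end{enumerate}
\end{theoremi}

For purely infinite $D$, part (i) follows from \cite[Theorem B]{Sz}.
In the stably finite case it lies outside the scope of \cite{Sz}, since for example $\acel_w(C(\T^2)\otimes\JS)=\infty$.

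The statement one would most like to have is that every separable \cstar-algebra has the Masuda--Tomatsu property.
In the fifth section we disprove it.

\begin{theoremi}\label{thm:D}
Each of the following classes contains a separable unital $\JS$-stable \cstar-algebra with continuum many Rokhlin flows whose restricted coactions are all approximately unitarily equivalent, and no two of which are cocycle conjugate:
\begin{enumerate}[label=\textup{(\roman*)}]
\item nuclear \cstar-algebras satisfying the UCT;
\item simple exact \cstar-algebras of real rank zero with a unique tracial state;
\item simple exact purely infinite \cstar-algebras.
\end{enumerate}
\end{theoremi}

No restriction is placed here on the automorphism in a cocycle conjugacy.
Part (iii) shows that uniqueness of Rokhlin flows on Kirchberg algebras fails for exact algebras, even among flows with equivalent restricted coactions.
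In all three examples the obstruction comes from the de la Harpe--Skandalis determinant.
It is made rigid by a non-Hausdorff spectrum in (i), and by Kazhdan's property (T) in (ii) and (iii).

\section{Preliminaries}

\begin{notae}
Throughout, $A$ is a separable \cstar-algebra with multiplier algebra $\M(A)$.
As in \cite{Sz}, $\U(\one+A)$ is the group of unitaries with scalar part $1$ in the proper unitization.
It is identified with $\U(A)$ if $A$ is unital.
Approximate innerness and approximate unitary equivalence always refer to such unitaries.

A \emph{test pair} $(F,\eps)$ consists of a compact set $F$ of contractions and a number $\eps>0$.
In the definitions below, finite sets would serve equally well.
A unitary $u$ is \emph{$(F,\eps)$-central} if $\|[u,a]\|\leq\eps$ for all $a\in F$.
A \emph{path} on $[0,T]$ is a norm-continuous map $u\colon[0,T]\to\U(\one+A)$ with $u(0)=\one$.
It is $(F,\eps)$-central if all its values are.
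For a flow $\alpha$ and $I\subset\R$, put $\alpha_I(F)=\bigcup_{t\in I}\alpha_t(F)$.
\end{notae}

An \emph{$\alpha$-cocycle} is a strictly continuous map $w\colon\R\to\U(\M(A))$ with $w_{s+t}=w_s\alpha_s(w_t)$.
The corresponding \emph{cocycle perturbation} is $\alpha^w_t=\Ad(w_t)\circ\alpha_t$.
A flow $\beta$ is \emph{cocycle conjugate to $\alpha$ via $\phi$} if $\beta=\phi\circ\alpha^w\circ\phi^{-1}$ for some $\alpha$-cocycle $w$.

The groups $\Aut(A)$, with the point-norm topology, and $\U(\M(A))$, with the strict topology, are Polish.
The action of the first on the second is jointly continuous, and $\Ad$ is continuous.
Flows and cocycles carry the compact-open topology.
Thus the set $\Flow(A)$ of all flows is a Polish space.
By the group law, its topology is given by the pseudometrics
\[
d_H(\alpha,\beta)=\max_{a\in H}\ \max_{0\leq t\leq1}\|\alpha_t(a)-\beta_t(a)\|,\qquad H\subset A\text{ compact}.
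\]

For $h=h^*\in A$, let $w^{\alpha,h}$ be the solution of $\dot w_t=iw_t\alpha_t(h)$ with $w_0=\one$.
It is an $\alpha$-cocycle in $\U(\one+A)$, and its Dyson series shows that it depends continuously on $\alpha$.
We call such cocycles \emph{differentiable}.
The following is well known.

\begin{lemma}\label{lem:smooth}
Every norm-continuous cocycle in $\U(\one+A)$ is a uniform norm limit of differentiable cocycles.
Every cocycle is a strict limit of differentiable cocycles, uniformly on compact sets.
\end{lemma}
\begin{proof}
Let $w$ be norm-continuous with values in $\U(\one+A)$.
Put $b=\int f(s)w_s\,ds$, where $f$ is a smooth probability density supported near $0$.
Then $b$ is close to $\one$, and $w_t\alpha_t(b)=\int f(s-t)w_s\,ds$ is smooth in $t$.
Hence $\alpha_t(b^*b)$ is smooth as well.
With $x=b|b|^{-1}$, the cocycle $x^*w_t\alpha_t(x)$ is therefore differentiable, and it is within $2\|x-\one\|$ of $w_t$.

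By \cite[Theorem 1.1]{Ki06}, every cocycle is a locally uniform strict limit of norm-continuous cocycles in $\U(\one+A)$.
This gives the second claim.
\end{proof}

Let $\ell^\infty_\alpha(A)$ be the \cstar-algebra of bounded sequences on which $\alpha$ acts continuously, and let $A_{\infty,\alpha}$ be its quotient by the null sequences.

\begin{defi}[see {\cite[Definition 1.8]{Sz}}]
A flow $\alpha$ has the \emph{Rokhlin property} if for every $p>0$ there is a unitary $u$ in $(A_{\infty,\alpha}\cap A')/\Ann(A,A_{\infty,\alpha})$ with $\alpha_t(u)=e^{ipt}u$ for all $t$.
\end{defi}

This property is invariant under cocycle conjugacy.
For unital algebras it clearly passes from $\gamma$ to any tensor product $\delta\otimes\gamma$.
For $T>0$, equip $A_T=C(\R/T\Z,A)$ with the flow
\[
\bar\alpha_t(f)(x)=\alpha_t(f(x-t)).
\]
By \cite[Lemma 1.11]{Sz}, a Rokhlin flow admits for every $T>0$ an equivariant $*$-homomorphism
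\begin{equation}\label{eq:split}
\psi\colon(A_T,\bar\alpha)\to(A_{\infty,\alpha},\alpha)\quad\text{with}\quad\psi(\one\otimes a)=a\quad(a\in A).
\end{equation}

\begin{lemma}\label{lem:Gdelta}
The Rokhlin flows form a $G_\delta$ subset of $\Flow(A)$.
\end{lemma}
\begin{proof}
Let $F_k$ be increasing finite sets with dense union in the unit ball.
Let $\mathcal O(p,k)$ be the open set of flows $\alpha$ for which some contraction $x\in A$ makes
\[
\max_{0\leq t\leq1}\|\alpha_t(x)-e^{ipt}x\|,\quad\|[x,a]\|,\quad\|(x^*x-\one)a\|,\quad\|(xx^*-\one)a\|
\]
smaller than $1/k$ for all $a\in F_k$.
We claim that the Rokhlin flows are the intersection of these sets over all $k$ and all rational $p>0$.

Suppose that $\alpha$ lies in the intersection.
Given $p>0$, choose rationals $p_k\to p$ and witnesses $x_k$ for $\mathcal O(p_k,k)$.
Then $(x_k)\in\ell^\infty_\alpha(A)$ represents the required unitary.
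Conversely, let a sequence of contractions $(x_n)$ represent such a unitary.
Averaging an approximate unit over a long time interval gives a positive contraction $e$ that is almost $\alpha$-invariant and almost a unit for $F_k$.
Then $x=ex_n$ is a witness for large $n$.
\end{proof}

\begin{rem}\label{rem:det}
Let $\tau$ be a tracial state on a unital \cstar-algebra $B$.
The de la Harpe--Skandalis determinant \cite{HS84} of a smooth map $\zeta\colon[0,1]\to\U(B)$ is
\[
\Delta(\zeta)=\frac1i\int_0^1\tau(\dot\zeta_t\zeta_t^*)\,dt\in\R.
\]
It is invariant under homotopies with fixed endpoints, and so it extends to continuous maps $\zeta$.
It is continuous in $\zeta$ and additive under pointwise products.

For a $\tau$-preserving flow $\gamma$ and $y\in\U(B)$, put $\rot(y)=\Delta(t\mapsto\gamma_t(y))$.
This depends only on the path component of $y$.
Indeed, for a continuous family $(y_s)$, homotopy invariance gives $\rot(y_1)-\rot(y_0)=\Delta(s\mapsto\gamma_1(y_s))-\Delta(s\mapsto y_s)=0$.
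\end{rem}

\section{Approximate cocycle perturbations}

The arguments of \cite[Theorem 2.1]{Ki96} and \cite[Lemmas 2.5 and 3.4]{Sz} close up a unitary path to a loop, and so produce a coboundary over the circle.
Closing the path is what requires a length bound.
We use the same circle, but observe that a path which is not closed still produces a cocycle.

Fix a flow $\alpha$ and a path $y$ on $[0,T]$.
Extend $y$ continuously to $\R$ by the rule $y(x+T)=\alpha_{-T}(y(x))\,y(T)$, and put
\[
W^y_t(x)=\alpha_x\big(y(x)y(x-t)^*\big).
\]
The extension rule makes $W^y_t$ periodic in $x$ with period $T$.
Moreover,
\begin{equation}\label{eq:cocycle}
W^y_{s+t}(x)=W^y_s(x)\,\alpha_s\big(W^y_t(x-s)\big).
\end{equation}
So $W^y$ is a norm-continuous $\bar\alpha$-cocycle in $\U(\one+A_T)$.
If $\kappa$ is a second path with $\kappa(T)=y(T)$, then $V(x)=\alpha_x(y(x)\kappa(x)^*)$ is $T$-periodic, and direct substitution gives
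\begin{equation}\label{eq:cohom}
W^y_t=V\,W^\kappa_t\,\bar\alpha_t(V^*).
\end{equation}

\begin{prop}\label{prop:tower}
Let $\alpha$ be a Rokhlin flow and $\beta$ any flow on $A$.
Let $T\geq1$, and let $(F,\eps)$ and $(H,\eta)$ be test pairs.
Suppose that $y$ and $\kappa$ are paths on $[0,T]$ with $y(T)=\kappa(T)$ such that, for $x,x'\in[0,T]$ with $|x-x'|\leq1$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|\Ad(y(x))(b)-\alpha_{-x}\beta_x(b)\|\leq\eta$ for $b\in\beta_{[-T,T]}(H)$;
\item $\|[y(x)\kappa(x)^*,b]\|\leq\eps$ and $\|b(\kappa(x)-\kappa(x'))\|\leq\eps$ for $b\in\alpha_{[-2T,2T]}(F)$.
\end{enumerate}
Then there are $v\in\U(\one+A)$ and a differentiable $\alpha$-cocycle $z$ with
\[
d_H\big(\Ad(v)\circ\alpha^z\circ\Ad(v^*),\beta\big)\leq5\eta,\qquad\|[v,a]\|\leq2\eps,\qquad\|a(z_t-\one)\|\leq3\eps
\]
for all $a\in F$ and $t\in[0,1]$.
\end{prop}
\begin{proof}
We first work in $A_T$.
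Put
\[
\Theta_t(x)=\Ad(W^y_t(x))\circ\alpha_t=\alpha_x\circ\Ad(y(x))\circ\Ad(y(x-t)^*)\circ\alpha_{t-x}.
\]
Let $0\leq t\leq x\leq T$, and suppose that $b=\beta_{t-x}(a)$ lies in $\beta_{[-T,T]}(H)$.
By (a) at the points $x-t$ and $x$,
\[
\|\Ad(y(x-t))(b)-\alpha_{t-x}(a)\|\leq\eta,\qquad\|\alpha_x(\Ad(y(x))(b))-\beta_t(a)\|\leq\eta.
\]
Hence $\|\Theta_t(x)(a)-\beta_t(a)\|\leq2\eta$.
If instead $0\leq x<t\leq1$, then \eqref{eq:cocycle} and periodicity give $\Theta_t(x)=\Theta_x(x)\circ\Theta_{t-x}(T)$.
For $a\in H$, the previous estimate applies first to $a$ and then to $\beta_{t-x}(a)$.
In view of \eqref{eq:cohom}, we obtain
\begin{equation}\label{eq:t1}
\big\|\Ad\big(VW^\kappa_t\bar\alpha_t(V^*)\big)\circ\bar\alpha_t(\one\otimes a)-\one\otimes\beta_t(a)\big\|\leq4\eta
\end{equation}
for $a\in H$ and $t\in[0,1]$.

Now let $t\in[0,1]$, $t\leq x\leq T$ and $a\in\alpha_{[-1,0]}(F)$.
By (b),
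\[
\|a(W^\kappa_t(x)-\one)\|=\|\alpha_{-x}(a)(\kappa(x)-\kappa(x-t))\|\leq\eps.
\]
For $0\leq x<t$ we use the factorization $W^\kappa_t(x)=W^\kappa_x(x)\,\alpha_x(W^\kappa_{t-x}(T))$ and apply this twice.
Together with the first half of (b), this gives
\begin{equation}\label{eq:t2}
\|(\one\otimes a)(W^\kappa_t-\one)\|\leq2\eps,\qquad\|[V,\one\otimes a]\|\leq\eps
\end{equation}
for $a\in F$ and $t\in[0,1]$.

By Lemma \ref{lem:smooth}, there is a cocycle $w^{\bar\alpha,h}$ within $\min(\eps,\eta)/4$ of $W^\kappa$.
Take $\psi$ as in \eqref{eq:split} and extend it to the unitizations.
Lift $\psi(h)$ to a self-adjoint $(h_n)\in\ell^\infty_\alpha(A)$, and lift $\psi(V)$ to a unitary $(v_n)\in\one+\ell^\infty_\alpha(A)$.
Then $t\mapsto(w^{\alpha,h_n}_t)_n$ is the differentiable cocycle generated by $(h_n)$ in $\ell^\infty_\alpha(A)$.
So it is norm-continuous, and it lifts $\psi(w_t^{\bar\alpha,h})$.

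Apply $\psi$ to \eqref{eq:t1} and \eqref{eq:t2}.
The lifted expressions are equicontinuous in $(t,a)$, which ranges over a compact set.
Therefore $v=v_n$ and $z=w^{\alpha,h_n}$ have the required properties for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $\alpha_\co\ue\beta_\co$, and let $(H,\eta)$ be a test pair.
By \cite[Lemma 1.14]{Sz}, the implementing unitaries can be taken to equal $\one$ at time $0$.
So there is a path $u$ on $[0,1]$ with $\|\Ad(u(x))\alpha_x(b)-\beta_x(b)\|\leq\eta$ for $b\in\beta_{[-1,1]}(H)$.
Apply Proposition \ref{prop:tower} with $T=1$, $F=\{0\}$ and $\kappa(x)=y(x)=\alpha_{-x}(u(x))$.
The resulting flow is the perturbation of $\alpha$ by the cocycle $vz_t\alpha_t(v^*)$, and its $d_H$-distance from $\beta$ is at most $5\eta$.

Conversely, a differentiable cocycle $w$ implements a unitary equivalence between $\alpha_\co$ and $(\alpha^w)_\co$.
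The claim follows from Lemma \ref{lem:smooth}.
\end{proof}

\section{The classification theorem}

We organize cocycle conjugacies into a groupoid, using the composition of \cite{Sz2}.
Let $\G$ be the set of triples $g=(\alpha,\phi,w)$, where $\alpha$ is a flow, $\phi$ is an approximately inner automorphism, and $w$ is an $\alpha$-cocycle.
This is a closed subset of a product of Polish spaces.
The source and range maps are
\[
s(g)=\alpha,\qquad r(g)=\phi\circ\alpha^w\circ\phi^{-1},
\]
and the operations are
\[
(r(g),\phi',w')\cdot g=(\alpha,\phi'\phi,\phi^{-1}(w')w),\qquad g^{-1}=(r(g),\phi^{-1},\phi(w^*)).
\]
All these maps are continuous.
Put $\G_\alpha=s^{-1}(\alpha)$ and $[\alpha]=r(\G_\alpha)$.
Thus $[\alpha]$ consists of the flows that are cocycle conjugate to $\alpha$ via an approximately inner automorphism.

An inner conjugate of a cocycle perturbation is again a cocycle perturbation.
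So by Lemma \ref{lem:smooth}, the differentiable perturbations of $\alpha$ are dense in $[\alpha]$.

\begin{lemma}\label{lem:open}
The maps $s,r\colon\G\to\Flow(A)$ are open.
Moreover, $\overline{[\alpha]}$ is a union of orbits for every flow $\alpha$.
\end{lemma}
\begin{proof}
Let $O\subset\G$ be open and $(\alpha,\phi,w)\in O$.
By Lemma \ref{lem:smooth}, $(\alpha,\phi,w^{\alpha,h})\in O$ for some $h$.
Then $(\beta,\phi,w^{\beta,h})\in O$ for all $\beta$ near $\alpha$.
So $s$ is open, and by inversion so is $r$.

Suppose that $s(g)\in\overline{[\alpha]}$ and that $\N$ is an open neighbourhood of $r(g)$.
The open set $s(r^{-1}(\N))$ contains $s(g)$, so it meets $[\alpha]$.
Hence $\N$ meets $[\alpha]$.
\end{proof}

For a Rokhlin flow $\alpha$, let $\Rk(\alpha)$ be the set of Rokhlin flows $\beta$ with $\beta_\co\ue\alpha_\co$.
By Theorem \ref{thm:A}, it is the set of Rokhlin flows in $\overline{[\alpha]}$.
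With Lemmas \ref{lem:Gdelta} and \ref{lem:open}, we conclude:
\begin{equation}\label{eq:R}
\Rk(\alpha)\text{ is a dense $G_\delta$ in }\overline{[\alpha]},\text{ and }\overline{[\beta]}=\overline{[\alpha]}\text{ for all }\beta\in\Rk(\alpha).
\end{equation}

\begin{defi}\label{def:micro}
A flow $\alpha$ is \emph{micro-transitive} if for every test pair $(F,\eps)$ there is a neighbourhood $\N$ of $\alpha$ with the following property.
Every differentiable cocycle perturbation of $\alpha$ that lies in $\N$ is a limit of flows $\phi\circ\alpha^z\circ\phi^{-1}$, where $\phi$ is approximately inner, $z$ is an $\alpha$-cocycle, and
\begin{equation}\label{eq:small}
\|\phi(a)-a\|\leq\eps,\qquad\|a(z_t-\one)\|\leq\eps\qquad(a\in F,\ t\in[0,1]).
\end{equation}
\end{defi}

For a unitary $z$ one has $\|a(z-\one)\|=\|(z-\one)a^*\|$.
Together with the cocycle identity, this shows that the conditions \eqref{eq:small} define a neighbourhood basis of the unit $1_\alpha$ in $\G_\alpha$.
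So $\alpha$ is micro-transitive if and only if $\overline{r(O)}$ is a neighbourhood of $\alpha$ in $\overline{[\alpha]}$ for every neighbourhood $O$ of $1_\alpha$ in $\G_\alpha$.

The next lemma is part of Effros' theorem \cite{Ef}, which was extended to Polish groupoids by Ramsay \cite{Ra} and Lupini \cite{Lu}.
We include the short proof.

\begin{lemma}\label{lem:effros}
Let $\alpha$ be a flow and $Z=\overline{[\alpha]}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $\alpha$ is micro-transitive.
If $O$ is a neighbourhood of $g$ in $\G_\alpha$, then $\overline{r(O)}$ is a neighbourhood of $r(g)$ in $Z$.
Consequently, every flow in $[\alpha]$ is micro-transitive.
\item If $[\alpha]$ is not meagre in $Z$, then $\alpha$ is micro-transitive.
\end{enumerate}
\end{lemma}
\begin{proof}
Right multiplication by $g^{-1}$ is a homeomorphism $\G_\alpha\to\G_{r(g)}$ that preserves $r$.
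So $r(g)$ is micro-transitive exactly when the first conclusion of (i) holds for all neighbourhoods of $g$.

(i) Choose an open set $K\ni g$ in $\G$ and a neighbourhood $O_0$ of $1_\alpha$ in $\G_\alpha$ such that $ko\in O$ for all composable $k\in K$ and $o\in O_0$.
Choose an open set $\N\ni\alpha$ with $\N\cap Z\subset\overline{r(O_0)}$, and shrink $K$ so that $s(K)\subset\N$.
Then $r(K)$ is an open neighbourhood of $r(g)$.

Let $\N'$ be an open set that meets $r(K)\cap Z$.
By Lemma \ref{lem:open}, the set $s(K\cap r^{-1}(\N'))$ is open and meets $\N\cap Z$.
So it contains $r(o)$ for some $o\in O_0$.
This gives $k\in K$ with $r(ko)\in\N'$.
Hence $r(K)\cap Z\subset\overline{r(O)}$.

(ii) Let $(O_n)$ be a countable base of $\G_\alpha$.
Each set $r(O_n)\setminus\operatorname{int}_Z\overline{r(O_n)}$ is nowhere dense in $Z$.
So there is $g\in\G_\alpha$ such that $r(g)$ lies in none of them.
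Then $r(g)$ is micro-transitive, and by (i) so is $\alpha$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\alpha$ be a Rokhlin flow on a separable \cstar-algebra.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\alpha$ and $\beta\in\Rk(\alpha)$ are micro-transitive, then they are cocycle conjugate via an approximately inner automorphism.
\item If $\Rk(\alpha)=[\alpha]$, then $\alpha$ is micro-transitive.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (ii) follows from \eqref{eq:R}, Baire's theorem and Lemma \ref{lem:effros}(ii).

For (i), put $Z=\overline{[\alpha]}=\overline{[\beta]}$.
Fix a complete metric on $\G$ and a metric $\rho$ on $Z$, both compatible with the topologies.
For $g\in\G_\alpha\cup\G_\beta$, let $B_n(g)$ be the open ball of radius $2^{-n}$ around $g$ in $\G_{s(g)}$.
Let $N_n(g)$ be the interior of $\overline{r(B_n(g))}$ in $Z$.
By Lemma \ref{lem:effros}(i), it contains $r(g)$.

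We construct $g_n\in\G_\alpha$ and $k_n\in\G_\beta$ with $r(k_n)\in N_n(g_n)$.
Start with $g_0=1_\alpha$, and choose $k_0$ using the density of $[\beta]$ in $Z$.
Suppose that $g_n$ and $k_n$ are given.
The set $N_n(k_n)$ is a neighbourhood of $r(k_n)\in\overline{r(B_n(g_n))}$.
So there is $g_{n+1}\in B_n(g_n)$ with $r(g_{n+1})\in N_n(k_n)$.
In the same way, there is $k_{n+1}\in B_n(k_n)$ with
\[
r(k_{n+1})\in N_{n+1}(g_{n+1})\quad\text{and}\quad\rho\big(r(k_{n+1}),r(g_{n+1})\big)<2^{-n}.
\]
Both sequences are Cauchy.
Their limits $g\in\G_\alpha$ and $k\in\G_\beta$ satisfy $r(g)=r(k)$.
Thus $\beta=r(k^{-1}g)\in[\alpha]$.
\end{proof}

We now give a criterion for micro-transitivity that involves only the algebra.

\begin{defi}\label{def:racel}
The \emph{relative approximately central exponential length} $\racel(A)\in[0,\infty]$ is the infimum of all $C\geq0$ with the following property.

For every test pair $(F,\eps)$ there is a test pair $(G,\delta)$ such that, for every $(G,\delta)$-central path $u$ on $[0,1]$ and every test pair $(H,\eta)$, there are an $(H,\eta)$-central path $q$ and an $(F,\eps)$-central path $\kappa$ with
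\[
\kappa(1)=u(1)q(1),\qquad\|a(\kappa(x)-\kappa(x'))\|\leq\eps+C|x-x'|
\]
for all $a\in F$ and $x,x'\in[0,1]$.
\end{defi}

Insisting on $q=\one$ gives the definition of $\acel_w(A)$ in \cite[Definition 3.1]{Sz}.
Thus $\racel(A)\leq\acel_w(A)$.
If $A$ is commutative, then $q=u^*$ shows that $\racel(A)=0$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The equivalence of (ii) and (iii) follows from Theorem \ref{thm:main}.
Assume (i), and fix a constant $C$ as in Definition \ref{def:racel}.
Let $\alpha$ be a Rokhlin flow and $(F,\eps)$ a test pair.
Choose $T\geq1$ with $C/T\leq\eps$, and put $F'=\alpha_{[-2T,2T]}(F)$.
Choose $(G,\delta)$ for $(F',\eps)$, with $F'\subset G$ and $\delta\leq\eps$.
Let
\[
\N=\Big\{\beta\in\Flow(A)\ \Big|\ \max_{b\in G}\ \max_{0\leq x\leq T}\|\alpha_{-x}\beta_x(b)-b\|<\delta\Big\}.
\]

Suppose that $\beta=\alpha^w\in\N$ with $w$ differentiable.
The path $u(x)=\alpha_{-x}(w_x)$ on $[0,T]$ satisfies $\Ad(u(x))=\alpha_{-x}\beta_x$, so it is $(G,\delta)$-central.
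Let $(H,\eta)$ be a test pair with $\eta\leq\eps$.
After rescaling the interval, Definition \ref{def:racel} provides paths $q$ and $\kappa$ on $[0,T]$ such that:
\begin{itemize}
\item $q$ is $(F'\cup\beta_{[-T,T]}(H),\eta)$-central;
\item $\kappa$ is $(F',\eps)$-central, and $\kappa(T)=u(T)q(T)$;
\item $\|b(\kappa(x)-\kappa(x'))\|\leq2\eps$ for $b\in F'$ and $|x-x'|\leq1$.
\end{itemize}
Then $y=uq$ and $\kappa$ satisfy the hypotheses of Proposition \ref{prop:tower}, with $3\eps$ in place of $\eps$.
As $(H,\eta)$ was arbitrary, $\beta$ is a limit of flows $\Ad(v)\circ\alpha^z\circ\Ad(v^*)$ for which \eqref{eq:small} holds with $9\eps$ in place of $\eps$.
So $\alpha$ is micro-transitive.
\end{proof}

\section{Algebras of finite relative length}

\subsection{Trivial bundles of strongly self-absorbing algebras}

We use the dimension drop algebra
\[
Z_{2,3}=\{f\in C([0,1],M_2\otimes M_3)\mid f(0)\in M_2\otimes\one,\ f(1)\in\one\otimes M_3\},
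\]
which embeds unitally into $\JS$.
The next lemma says that commutators become short after tensoring with it.
The proof is a displacement argument of the kind used in \cite{BIP}.

\begin{lemma}\label{lem:comm}
Let $A$ be unital.
Let $u$ be an $(F,\eps)$-central path on $[0,1]$, and let $g$ be an $(F,\eps)$-central unitary.
Then $u(1)gu(1)^*g^*\otimes\one$ is the endpoint of a $10\pi$-Lipschitz, $(F\otimes\one,28\eps)$-central path in $\U(A\otimes Z_{2,3})$.
\end{lemma}
\begin{proof}
Reparametrize $u$ so that it is constant on $[0,\frac13]$ and on $[\frac23,1]$.
Let $e_1,e_2,e_3$ be the diagonal matrix units of $\one\otimes M_3$, and $e_4,e_5$ those of $M_2\otimes\one$.
Define unitaries in $A\otimes Z_{2,3}$ by
\[
u_j(x)=\begin{cases}u(x)\otimes e_j+\one\otimes(\one-e_j),&j=1,2,3,\\ u(x)^*u(1)\otimes e_j+\one\otimes(\one-e_j),&j=4,5.\end{cases}
\]
Their product $u_1\cdots u_5$ is $u(1)\otimes\one$.

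Let $\rho_t\in M_2$ be the rotation by the angle $\pi t/2$.
Then
\[
R(t)=\diag(g,\one)\,\rho_t\diag(g^*,\one)\,\rho_t^*
\]
is a $\pi$-Lipschitz path from $\one$ to $\diag(g,g^*)$.
It commutes with $F\otimes\one$ up to $2\eps$.
Let $R_j$ be a copy of $R$ in the matrix factor containing $e_j$, with the entry $g$ at $e_j$, extended by $\one$ if $j\leq3$.
Put
\[
g_j(t)(x)=\begin{cases}R_j(t\min(3x,1)),&j=1,2,3,\\ R_j(t\min(3-3x,1)),&j=4,5.\end{cases}
\]
Then $g_j(t)\in A\otimes Z_{2,3}$.
Wherever $u_j(x)\neq\one$ we have $g_j(1)(x)=R_j(1)$, so $\Ad(g_j(1))(u_j)=\Ad(g\otimes\one)(u_j)$.
Thus $P(t)=\prod_{j=1}^5\Ad(g_j(t))(u_j)$ runs from $u(1)\otimes\one$ to $gu(1)g^*\otimes\one$.
It is $10\pi$-Lipschitz and commutes with $F\otimes\one$ up to $27\eps$.
The required path is $t\mapsto(u(1)\otimes\one)P(t)^*$.
\end{proof}

\begin{prop}\label{prop:ssa}
If $X$ is compact and metrizable and $D$ is strongly self-absorbing, then $\racel(C(X)\otimes D)\leq10\pi$.
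\end{prop}
\begin{proof}
Put $A=C(X,D)$.
Commutators are computed pointwise, so we may assume that all test sets lie in $D$.
Let $(F,\eps)$ be given, with $\eps$ small.
As $D$ has an approximately inner half flip \cite{TW}, there is $\sigma\in\U(D\otimes D)$ with
\begin{equation}\label{eq:flip}
\|\sigma(d\otimes\one)\sigma^*-\one\otimes d\|\leq\eps\qquad(d\in F).
\end{equation}
Approximate $\sigma$ by a sum of elementary tensors.
This gives a test pair $(G,\delta)$, with $F\subset G$ and $\delta\leq\eps$, such that $\|[\one\otimes b,\sigma]\|\leq\eps$ for every $(G,\delta)$-central $b\in\U(D)$.

Let $u$ be a $(G,\delta)$-central path.
Choose a unitary $\sigma'$ that satisfies \eqref{eq:flip} both on $F$ and on the compact set of values of the function $u(1)$.
Then $g=\sigma^*\sigma'$ is $(F\otimes\one,2\eps)$-central.
In $A\otimes D=C(X,D\otimes D)$, define $u'(t)(x)=\one\otimes u(t)(x)$.
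This path commutes with $A\otimes\one$, and
\[
\|g(u(1)\otimes\one)g^*-u'(1)\|\leq2\eps.
\]
Lemma \ref{lem:comm} gives a $10\pi$-Lipschitz path $\kappa'$ in $A\otimes D\otimes Z_{2,3}$ that commutes with $F$ up to $56\eps$ and ends within $2\eps$ of $(u(1)\otimes\one)u'(1)^*$.

Now let $(H,\eta)$ be given.
We have $D\cong D\otimes D\otimes\JS$ by \cite{Wi}.
So by \cite[Remark 2.7]{TW}, there is a unital $*$-homomorphism $\Psi\colon A\otimes D\otimes Z_{2,3}\to A$ such that $\Psi(a\otimes\one\otimes\one)$ is as close to $a$ as we like for $a\in F\cup H\cup\{u(1)\}$.
Then $q=\Psi(u'^*)$ is $(H,\eta)$-central, and $\Psi(\kappa')$ ends within $3\eps$ of $u(1)q(1)$.
Multiply $\Psi(\kappa'(t))$ by $e^{itk}$, for a self-adjoint $k$ with $\|k\|\leq4\eps$, to correct the endpoint.
This verifies Definition \ref{def:racel} with $C=10\pi$ and a fixed multiple of $\eps$.
\end{proof}

\begin{rem}
The algebra $A=C(\T^2)\otimes\JS$ carries Rokhlin flows, for instance an irrational linear flow tensored with the identity.
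It has $\acel_w(A)=\infty$.
Indeed, for $h\in C(\T^2,\R)$ the path $e^{ith}$ is central.
Any other path with the same endpoint has fibrewise determinant $h+2\pi n$ for a constant $n\in\Z$.
Its length is therefore at least half the oscillation of $h$.
\end{rem}

\subsection{Razak--Jacelon stabilizations}

Put $D=\W\otimes\K$, and let $\tau$ be its densely defined lower semicontinuous trace, which is unique up to scaling \cite{Ja}.
We use three facts.
\begin{enumerate}[label=(W\arabic*)]
\item There is a continuous family $(\theta_\lambda)_{\lambda>0}$ in $\Aut(D)$ with $\tau\circ\theta_\lambda=\lambda\tau$.
It comes from the dual flow on a Kishimoto--Kumjian crossed product \cite{KK}, which is isomorphic to $D$ for generic parameters \cite{De,Rob}.
\item Two $*$-homomorphisms $D\to D$ that agree on traces are approximately unitarily equivalent \cite[Theorem 5.3]{Sz}.
\item A non-degenerate $*$-homomorphism $D\to C([0,1],D)$ that preserves $\tau$ in each fibre is approximately unitarily equivalent to the constant embedding \cite[Lemma 5.14]{Sz}.
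\end{enumerate}

\begin{lemma}\label{lem:loop}
For every test pair $(F,\eps)$ in $D$, there is a $26\pi$-Lipschitz map $Z\colon[0,1]\to\U(C(\T,\M(D)))$ such that $Z_0=\one$, $Z_1(\zeta)=\zeta\one$, and every $Z_t(\zeta)$ is $(F,\eps)$-central.
\end{lemma}
\begin{proof}
Call two projections in $\M(D)$ \emph{linked} if they are joined by a norm-continuous family of projections that commute with $F$ up to $\eps/24$.
If a system of matrix units commutes with $F$ well enough, then its diagonal projections are linked by rotations.

Choose isometries $s_1,s_2\in\M(D)$ with $s_1s_1^*+s_2s_2^*=\one$, and put
\[
\Phi_\lambda(d)=s_1\theta_\lambda(d)s_1^*+s_2\theta_{1-\lambda}(d)s_2^*,\qquad\lambda\in[\tfrac13,\tfrac12].
\]
By (W3), there are unitaries $V_\lambda$, norm-continuous in $\lambda$, such that $V_\lambda\Phi_\lambda(d)V_\lambda^*$ is as close to $d$ as we like for $d\in F$.
The projections $f_\lambda=V_\lambda s_1s_1^*V_\lambda^*$ are then all linked.
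The matrix units $V_{1/2}s_is_j^*V_{1/2}^*$ link $f_{1/2}$ to $\one-f_{1/2}$.

By (W2), there is a unitary $U$ such that $\theta_{2/3}$ is as close as we like on $F$ to $\sum_iUs_i\theta_{1/3}(\cdot)s_i^*U^*$.
Put $t_1=s_1$, $t_2=s_2Us_1$ and $t_3=s_2Us_2$.
Then $\Phi_{1/3}$ is close on $F$ to $\sum_it_i\theta_{1/3}(\cdot)t_i^*$.
So the matrix units $V_{1/3}t_it_j^*V_{1/3}^*$ almost commute with $F$.

We have found partitions $\one=p_1+p_2=q_1+q_2+q_3$ whose five projections are all linked to $f=f_{1/3}$.
Let $p_i(x)$ and $q_i(x)$, for $x\in[0,1]$, be linking families that end at $f$.
Write $\ell_p(\zeta)=\zeta p+\one-p$, and put
\[
L_x=\big(\ell_{p_1(x)}\ell_{p_2(x)}\big)^3\big(\ell_{q_1(x)}\ell_{q_2(x)}\ell_{q_3(x)}\big)^{-2}.
\]
Then $L_0(\zeta)=\zeta\one$, $L_1=\one$ and $L_x(1)=\one$.
We now exchange the roles of the two variables and set
\[
Z_t(e^{2\pi ix})=e^{2\pi ixt}L_x(e^{2\pi it}),\qquad x,t\in[0,1].
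\]
The values at $x=0$ and $x=1$ agree, so $Z_t$ is well defined on $\T$.
Since $L_x$ has twelve factors, the stated bounds follow.
\end{proof}

\begin{prop}\label{prop:W}
For every separable \cstar-algebra $B$, we have $\acel_w(B\otimes\W\otimes\K)\leq26\pi$.
\end{prop}
\begin{proof}
Put $A=B\otimes D$, and let $(F,\eps)$ be a test pair with $F=F^*$ finite.
Approximating $F$ by sums of elementary tensors, we get $Z$ as in Lemma \ref{lem:loop}, with $(F,\eps)$-central values in $\M(D)\subset\M(A)$.
Write $Z_t=e^{ih_1(t)}\cdots e^{ih_m(t)}$, where the $h_j$ are norm-continuous and self-adjoint with $h_j(0)=0$.

Replace each $h_j$ by $eh_je$, with $e$ far out in an approximate unit of $A$.
This gives a path $Z'$ in $\U(\one+C(\T,A))$ such that, for $a\in F$,
\[
\|[Z'_t,a]\|\leq3\eps,\qquad\|a(Z'_t-Z'_{t'})\|\leq2\eps+26\pi|t-t'|,\qquad\|aZ'_1-\zeta a\|\leq\eps.
\]

We claim that there is a test pair $(G,\delta)$ such that every $(G,\delta)$-central $u\in\U(\one+A)$ admits an $(F,4\eps)$-central path $\kappa$ with
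\[
\|a(\kappa(t)-\kappa(t'))\|\leq3\eps+26\pi|t-t'|,\qquad\|a(\kappa(1)-u)\|\leq2\eps\qquad(a\in F).
\]
Otherwise there is an approximately central sequence $(u_n)$ of counterexamples.
It defines a $*$-homomorphism
\[
\pi\colon C(\T)\otimes A\to\ell^\infty(A)/c_0(A),\qquad\zeta^k\otimes a\mapsto(u_n^ka)_n.
\]
Lift each function $t\mapsto\pi(eh_j(t)e)$ to a self-adjoint element of $C_0((0,1],\ell^\infty(A))$.
The product of the exponentials is an equicontinuous sequence of paths lifting $\pi(Z')$.
For large $n$ these paths have the stated properties, a contradiction.

It remains to correct the endpoint when $u$ is the endpoint of a path.
Then $b=u\kappa(1)^*$ is the endpoint of some path $b'$, and $\|a(b-\one)\|\leq2\eps$ for $a\in F$.
As $A$ is stable, there are isometries $t_1,t_2\in\M(A)$ with $t_1t_1^*+t_2t_2^*=\one$ and with $t_1$ as strictly close to $\one$ as we like.
Put $t_\vartheta=\cos(\vartheta)t_2+\sin(\vartheta)t_1$.
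Concatenate the following:
\begin{itemize}
\item the path $\one+t_2(b'(\cdot)-\one)t_2^*$;
\item the unitaries $\one+t_\vartheta(b-\one)t_\vartheta^*$ for $0\leq\vartheta\leq\pi/2$;
\item a short arc from $\one+t_1(b-\one)t_1^*$ to $b$.
\end{itemize}
Since $at_1$ is close to $a$ and $at_2$ is close to $0$, the result is a path $b''$ from $\one$ to $b$ with $\|a(b''(t)-\one)\|\leq3\eps$ for $a\in F$.
The product $b''\kappa$ ends at $u$ and is $(F,10\eps)$-central.
It satisfies the length condition with additive error $9\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

Part (ii) follows from Proposition \ref{prop:W} and Theorem \ref{thm:B}.

For (i), a cocycle conjugacy restricts to a conjugacy on the centre $C(X)$.
Conversely, homeomorphisms of $X$ lift to automorphisms, and approximately inner automorphisms fix the centre.
So it suffices to show that Rokhlin flows $\alpha,\beta$ which agree on $C(X)$ are cocycle conjugate via an approximately inner automorphism.

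The family $(\beta_t\alpha_{-t})_{t\in[0,1]}$ defines an automorphism $\Theta$ of $C([0,1]\times X)\otimes D$ that fixes the first factor.
Any two unital embeddings of $D$ into this algebra are approximately unitarily equivalent \cite[Corollary 1.12]{TW}.
Hence $\Theta$ is approximately inner, and $\beta_\co=\Theta\circ\alpha_\co\ue\alpha_\co$.
Now apply Proposition \ref{prop:ssa} and Theorem \ref{thm:B}.
\qed

\section{Algebras without the Masuda--Tomatsu property}

We use that there is an irrational rotation algebra $A_\theta$ with a Rokhlin flow \cite[Proposition 2.5]{Ki96}.
This algebra is simple, nuclear, monotracial and $\JS$-stable, and it satisfies the UCT.

\subsection{A nuclear example}

Let $B$ be a separable simple unital \cstar-algebra with a tracial state and a Rokhlin flow $\gamma$.
By averaging, we may fix a $\gamma$-invariant tracial state $\tau$.
Consider the algebra
\[
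I=\{f\in C([0,1],M_2)\mid f(0)\text{ is diagonal}\},
\]
a familiar source of outer derivations.
Put $g(x)=\sin(1/x)$.
For $\lambda\in\R$, let $\delta^{(\lambda)}$ be the flow on $I$ that fixes the diagonal entries and multiplies the $(1,2)$-entry by $e^{it\lambda g}$.
This is well defined because that entry vanishes at $0$.
On $A=I\otimes B$, put $\alpha^{(\lambda)}=\delta^{(\lambda)}\otimes\gamma$.

\begin{theorem}\label{thm:nuclear}
The flows $\alpha^{(\lambda)}$ have the Rokhlin property, and $\alpha^{(\lambda)}_\co\ue\alpha^{(0)}_\co$ for all $\lambda$.
If $\alpha^{(\lambda)}$ and $\alpha^{(\mu)}$ are cocycle conjugate, then $|\lambda|=|\mu|$.
\end{theorem}
\begin{proof}
The Rokhlin property is inherited from $\gamma$.
With $g_n(x)=g(\max(x,1/n))$, the perturbations of $\alpha^{(0)}$ by the cocycles $\diag(e^{it\lambda g_n},1)$ converge to $\alpha^{(\lambda)}$.
This gives the equivalence of the restricted coactions.

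Suppose that $\phi\circ\alpha^{(\lambda)}_t=\Ad(w_t)\circ\alpha^{(\mu)}_t\circ\phi$ for an automorphism $\phi$ and a cocycle $w$.
The centre of $A$ is $C([0,1])$.
So $\phi(f)(x)=\phi_x(f(\sigma(x)))$ for a homeomorphism $\sigma$ of $[0,1]$ and isomorphisms $\phi_x$ between the fibres.
The only non-simple fibre is $B\oplus B$ at $0$.
Hence $\sigma(0)=0$, and $\phi(e_{11})(0)$ is $e_{11}$ or $e_{22}$.

Exchanging the two diagonal corners conjugates $\alpha^{(\mu)}$ to $\alpha^{(-\mu)}$.
So we may assume that $\phi(e_{11})(0)=e_{11}$.
Then $\phi(e_{11})$ is a continuous family of projections starting at $e_{11}$, and is therefore unitarily equivalent to $e_{11}$ in $A$.
After composing $\phi$ with an inner automorphism and adjusting $w$, we have $\phi(e_{11})=e_{11}$.

Both flows fix $e_{11}$, so $w_t=\diag(w^1_t,w^2_t)$ with $w^1_t,w^2_t\in C([0,1],B)$.
For $x>0$ we have $\phi_x(e_{12})=y(x)e_{12}$, where $y\colon(0,1]\to\U(B)$ is continuous.
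Applying the intertwining relation to the function $x\mapsto xe_{12}$ gives
\[
e^{it\lambda g(\sigma(x))}\,y(x)=e^{it\mu g(x)}\,w^1_t(x)\,\gamma_t(y(x))\,w^2_t(x)^*\qquad(x>0).
\]
Take determinants over $t\in[0,1]$, as in Remark \ref{rem:det}:
\[
\lambda g(\sigma(x))-\mu g(x)=\Delta(w^1(x))-\Delta(w^2(x))+\rot(y(x)).
\]
The last term is constant, since $(0,1]$ is connected.
The other two terms on the right are continuous on $[0,1]$.
So the left side converges as $x\to0$.
The sets of limit points of $\lambda g\circ\sigma$ and $\mu g$ at $0$ are thus translates of each other.
They are $[-|\lambda|,|\lambda|]$ and $[-|\mu|,|\mu|]$, so $|\lambda|=|\mu|$.
\end{proof}

\subsection{Simple examples}

Ollivier--Wise \cite[Theorem 1.1]{OW} show that every finitely presented group is the quotient of a torsion-free hyperbolic group by a non-trivial normal subgroup with property (T).
We fix such an extension
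\[
1\to N\to\Gamma\to\Z\times\mathbb F_2\to1.
\]
Let $\chi\colon\Gamma\to\Z$ be the first coordinate, and let $s\in\Gamma$ map to $(1,e)$.
Centralizers of non-trivial elements of $\Gamma$ are cyclic.
The group $N$ is infinite with property (T), so it is not virtually cyclic.
Hence every non-trivial element of $\Gamma$ has an infinite $N$-conjugacy class.

Let $X\subset\{0,1\}^{\Z}$ be a Sturmian subshift.
It is minimal and uniquely ergodic, and it factors onto an irrational rotation.
Let $Y$ be either a point or the boundary of $\mathbb F_2$.
Let $\Gamma$ act on $X\times Y$ through the product action of $\Z\times\mathbb F_2$, and put
\[
C=C(X\times Y)\otimes A_\theta,\qquad A=C\rtimes_r\Gamma,
\]
with the trivial action on $A_\theta$.
Write $u_g$ for the canonical unitaries and $E\colon A\to C$ for the conditional expectation.
The automorphism $S=\Ad(u_s)$ of $C$ is the shift in the variable $X$.

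The algebra $A$ is $\JS$-stable, because $A_\theta$ is a tensor factor.
It is exact, because hyperbolic groups are exact \cite{BO}.
The group $\Gamma$ is a Powers group \cite{dH}, and $C$ is $\Gamma$-simple.
So by \cite{HS86}, $A$ is simple and its tracial states correspond to the invariant tracial states on $C$.

If $Y$ is a point, then $A$ has a unique tracial state.
The range of this trace on $K_0(A)$ is dense, so $A$ has real rank zero \cite[Section 7]{Ror}.
If $Y=\partial\mathbb F_2$, then $A$ has no tracial state and is purely infinite \cite[Section 5]{Ror}.

Let $\gamma$ be a Rokhlin flow on $A_\theta$, extended to $C$ by the identity on $C(X\times Y)$.
For $c\in C(X,\R)$, define a flow on $A$ by
\[
\alpha^{(c)}_t|_C=\gamma_t,\qquad\alpha^{(c)}_t(u_g)=u_g\quad(g\in\ker\chi),\qquad\alpha^{(c)}_t(u_s)=e^{itc}u_s.
\]
These formulas define automorphisms of the algebraic crossed product that commute with $E$, so they extend to $A$.
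Each $\alpha^{(c)}$ has $\gamma$ as a tensor factor and is therefore a Rokhlin flow.
Put
\[
V_0=\{h-Sh\mid h\in C(X,\R)\},\qquad V=\overline{V_0}\subset C(X,\R).
\]
We have $\alpha^{(h-Sh)}_t=\Ad(e^{ith})\circ\alpha^{(0)}_t$, and $c\mapsto\alpha^{(c)}$ is continuous.
Hence
\begin{equation}\label{eq:sameco}
\alpha^{(c)}_\co\ue\alpha^{(0)}_\co\qquad(c\in V).
\end{equation}

The next lemma uses property (T) as Connes did in \cite{Co}, with a Hilbert module in place of a Hilbert space.

\begin{lemma}\label{lem:rigid}
There are a neighbourhood $\N$ of $\id_A$ in $\Aut(A)$ and a countable set $R\subset C(X,\R)$ with the following property.
If $\phi\in\N$ and
\begin{equation}\label{eq:cc}
\phi\circ\alpha^{(c)}_t=\Ad(w_t)\circ\alpha^{(c')}_t\circ\phi\qquad(t\in\R)
\end{equation}
for some $\alpha^{(c')}$-cocycle $w$, then $c-c'\in V_0+R$.
\end{lemma}
\begin{proof}
Let $\E$ be the Hilbert $C$-module obtained by completing $A$ for the inner product $\langle a,b\rangle=E(a^*b)$.
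Left multiplication by $A$ and right multiplication by the $u_g$ extend to $\E$.
Each flow $\alpha^{(c')}$ extends to a strongly continuous group of isometries of $\E$.
Since $N$ acts trivially on $C$, every $\phi\in\Aut(A)$ gives a representation of $N$ by adjointable unitaries,
\[
\pi_\phi(n)\eta=\phi(u_n)\eta u_n^*.
\]

By property (T), there is a projection $P\in C^*(N)$ with $nP=P$ for all $n\in N$, on which the trivial character equals $1$ \cite{AW}.
Thus $P_\phi=\pi_\phi(P)$ projects onto the submodule $\E_\phi$ of invariant vectors.
We have $\|\pi_\phi(n)-\pi_{\id}(n)\|\leq\|\phi(u_n)-u_n\|$.
Approximating $P$ by elements of the group ring, we see that $\|P_\phi-P_{\id}\|\to0$ as $\phi\to\id$.

A vector $\sum_gu_gf_g$ is $\pi_{\id}$-invariant exactly when $g\mapsto f_g$ is constant on $N$-conjugacy classes.
The non-trivial classes are infinite and $\sum_gf_g^*f_g$ converges.
Therefore $\E_{\id}=\one\cdot C$.

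Let $p\in C(X)$ be the indicator function of $\{x\mid x_0=1\}$.
Choose $\N$ so small that, for $\phi\in\N$, we have $\|\phi(p)-p\|<\frac14$ and $P_\phi=UP_{\id}U^*$ for a unitary $U$ with $\|U-\one\|<\frac14$.
The vector $\xi=U\one$ then satisfies
\[
\E_\phi=\xi C,\qquad\langle\xi,\xi\rangle=\one,\qquad\|\xi-\one\|<\tfrac14.
\]

Now assume \eqref{eq:cc}, and write $\alpha'=\alpha^{(c')}$.
Three kinds of maps preserve $\E_\phi$:
\begin{itemize}
\item left multiplication by $\phi(C)$, since $C$ commutes with the $u_n$;
\item the bijection $\eta\mapsto\phi(u_s)\eta u_s^*$, since $s$ normalizes $N$;
\item the bijections $\eta\mapsto w_t\alpha'_t(\eta)$, by \eqref{eq:cc} applied to the $u_n$.
\end{itemize}
The last two transform inner products by $S$ and by $\gamma_t$, respectively.
So there are a unital $*$-homomorphism $\psi\colon C\to C$ and unitaries $y,z_t\in C$ with
\begin{equation}\label{eq:three}
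\phi(f)\xi=\xi\psi(f),\qquad\phi(u_s)\xi=\xi yu_s,\qquad w_t\alpha'_t(\xi)=\xi z_t.
\end{equation}
Here $z_t=\langle\xi,w_t\alpha'_t(\xi)\rangle$ is norm-continuous in $t$.

The projection $\psi(p)=\langle\xi,\phi(p)\xi\rangle$ is within $\frac34$ of the central projection $p$ of $C$.
Hence $\psi(p)=p$.
The first two identities in \eqref{eq:three} give $\psi\circ S=\Ad(y)\circ S\circ\psi$.
So $\psi$ fixes all the shifts of $p$, and therefore all of $C(X)$.

By \eqref{eq:cc}, we have $\phi(e^{itc}u_s)w_t=w_t\alpha'_t(\phi(u_s))$.
Apply both sides to the vector $\alpha'_t(\xi)$ and use \eqref{eq:three}.
This gives $\xi e^{itc}yS(z_t)u_s=\xi z_t\gamma_t(y)e^{itc'}u_s$, and thus
\[
e^{itc}\,y\,S(z_t)=z_t\,\gamma_t(y)\,e^{itc'}.
\]
Fix $\omega\in Y$.
Evaluate at the points $(x,\omega)$, and take determinants in $A_\theta$ over $t\in[0,1]$.
In $C(X,\R)$ we obtain
\[
c-c'=\Delta(z)-S\Delta(z)+\rot(y).
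\]
The function $\rot(y)$ depends only on the path component of $y$ in $\U(C)$.
As $C$ is separable, these functions form a countable set $R$.
\end{proof}

\begin{theorem}\label{thm:simple}
The flows $\alpha^{(c)}$, for $c\in V$, fall into continuum many cocycle conjugacy classes.
\end{theorem}
\begin{proof}
We first show that $V_0$ is not closed.
Otherwise, the open mapping theorem and minimality give a constant $L$ with
\[
\operatorname{dist}(f,\mathbb C\one)\leq L\|f-Sf\|\qquad(f\in C(X)).
\]
But the rotation factor provides eigenfunctions $X\to\T$ that are onto and have eigenvalues arbitrarily close to $1$.
They violate this inequality.
So $V/V_0$ is a non-zero real vector space, and it has the cardinality of the continuum.

It now suffices to show that, for each $c_0$, the set of $c$ with $\alpha^{(c)}$ cocycle conjugate to $\alpha^{(c_0)}$ meets only countably many cosets of $V_0$.
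For each such $c$, choose an automorphism $\phi_c$ that carries $\alpha^{(c)}$ to a cocycle perturbation of $\alpha^{(c_0)}$.
As $\Aut(A)$ is second countable, it is covered by countably many sets $O$ with $O^{-1}O\subset\N$.
If $\phi_c$ and $\phi_{c'}$ lie in the same such set, then Lemma \ref{lem:rigid} applies to $\phi_{c'}^{-1}\phi_c$.
It gives $c-c'\in V_0+R$, and $R$ is countable.
\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}

Part (i) is Theorem \ref{thm:nuclear} with $B=A_\theta$ and $\lambda\geq0$.
Parts (ii) and (iii) follow from \eqref{eq:sameco} and Theorem \ref{thm:simple}, for the two choices of $Y$.
\qed

\subsection{Concluding remarks}

The two simple examples have real rank zero.
So their exponential length is finite \cite{Lin}, and hence so is their weak inner length \cite[Remark 2.4]{Sz}.
Thus the first hypothesis of \cite[Theorem 3.6]{Sz} is not enough by itself, whereas the second one is, by Theorem \ref{thm:B}.

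Our results also determine which of the usual unital tensor factors force the classification.
Let $B$ be a separable simple unital nuclear $\JS$-stable \cstar-algebra that admits a Rokhlin flow.
Then $A\otimes B$ has the Masuda--Tomatsu property for every separable $A$ if and only if $B$ is purely infinite.
Indeed, a purely infinite $B$ absorbs $\mathcal O_\infty$, so \cite[Theorem 4.7]{Sz} and Theorem \ref{thm:B} apply.
Otherwise $B$ has a tracial state, and Theorem \ref{thm:nuclear} applies.
By Theorem \ref{thm:C}(ii), the stably finite algebra $\W\otimes\K$ behaves like the purely infinite ones in this respect.

We have not shown that (i) is necessary in Theorem \ref{thm:B}, and we leave two further questions open.

\begin{question}
Is there a simple nuclear separable \cstar-algebra, for example one that is not $\JS$-stable, without the Masuda--Tomatsu property?
\end{question}

\begin{question}
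If a Rokhlin flow $\alpha$ is micro-transitive, must every flow in $\Rk(\alpha)$ be micro-transitive?
\end{question}

\end{document}
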